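# The sample cost of neutralizing an adaptive adversary by subsampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $n$-sample algorithm that tolerates oblivious contamination also tolerates adaptive contamination if it is run on $n$ points chosen at random from $m$. Blanc and Valiant proved that $m=O(n^4\log^2 d/\varepsilon^4)$ suffices, where $d$ is the number of possible corruptions of a point and $\varepsilon$ is the loss in success probability. We show that the correct value is $\Theta(n^3\log^2 d/\varepsilon^2)$. It is $\Theta(n^3\log|X|/\varepsilon^2)$ for strong contamination on a domain $X$, and $\Theta(n^3/\varepsilon^2)$ for subtractive contamination. The same proof shows that $\Theta(n^{5/2}\log^2q/\varepsilon^2)$ random variables are necessary and sufficient to preserve the optimum of a dense constraint satisfaction problem of arity $n$ and alphabet size $q$. These bounds match up to constants when $\log^3(1/\varepsilon)=O(\sqrt n)$. For smaller $\varepsilon$ the upper bounds lose at most a factor $\log^3(1/\varepsilon)$.

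## 1. Introduction

### The problem

We use the model of Blanc and Valiant [BV]. Let $D$ be a distribution on a finite set $X$. A *cost* is a function $\rho:X\times X\to[0,\infty]$ with $\rho(x,x)=0$. Put $N(x)=\{y:\rho(x,y)<\infty\}$. The *degree* of $\rho$ is $\max_x|N(x)|$. Three cases are of particular interest.

- *Strong contamination* at rate $\eta$: every change costs $1/\eta$. Its oblivious version is total variation contamination.
- *Subtractive contamination* at rate $\eta$: a point may only be changed to a symbol $\bot$, at cost $1/\eta$. The degree is 2.
- *Free costs*: $\rho$ takes only the values $0$ and $\infty$.

A *test* is a function $f:X^n\to[0,1]$, for example the failure probability of an algorithm on a given input. Its input will always be in random order, so we may assume that $f$ is symmetric. For $y\in X^m$, let $U(y)$ be the average of $f$ over all $n$-subsets of the $m$ positions.

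A distribution $D'$ is *feasible* if some coupling of $x\sim D$ and $y\sim D'$ has $\mathbb E\rho(x,y)\le1$. Define

$$\mathrm{Obl}=\max_{D'\text{ feasible}}\mathbb E_{(D')^n}f,\qquad 
\mathrm{Ada}_m=\mathbb E_{x\sim D^m}\max\Big\{U(y):\tfrac1m\textstyle\sum_i\rho(x_i,y_i)\le1\Big\}.$$

How large must $m$ be to guarantee $|\mathrm{Ada}_m-\mathrm{Obl}|\le\varepsilon$ for all $D$ and $f$?

### Previous results

Blanc, Lange, Malik and Tan [BLMT] conjectured that $m=\mathrm{poly}(n,\log|X|)$ suffices, and proved this for additive contamination. Blanc and Valiant [BV] proved the conjecture with
$$m=O(n^4\log^2d/\varepsilon^4)$$
for every cost of degree $d$. They gave lower bounds of $\tilde\Omega(n^2)$ for subtractive contamination and $\tilde\Omega(n\log|X|)$ for strong contamination. To my knowledge these were the best bounds known.

### New results

Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $\lesssim$ hides such a constant.

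**Theorem 1 (upper bounds).** Let $n,d\ge2$, $0<\varepsilon\le1/2$ and $\Lambda=\ln^3(1/\varepsilon)$. Then $|\mathrm{Ada}_m-\mathrm{Obl}|\le\varepsilon$ in each of the following cases.

- (a) $\rho$ has degree at most $d$, and $m\ge Cn^2(n+\Lambda)\ln^2d/\varepsilon^2$.
- (b) $\rho$ is strong contamination, $|X|\ge2$, and $m\ge Cn^2(n+\Lambda)\ln|X|/\varepsilon^2$.
- (c) $\rho$ is free of degree at most $d$, and $m\ge Cn^2(\sqrt n+\Lambda)\ln^2d/\varepsilon^2$.

**Theorem 2 (lower bounds).** Let $m\ge n\ge2$ and $d\ge2$. There are instances in which $\mathrm{Ada}_m-\mathrm{Obl}$ is at least:

- (a) $c\min\{1,n^{3/2}\ln d/\sqrt m\}$, with a cost of degree at most $d$;
- (a′) $c_\eta\min\{1,n^{3/2}/\sqrt m\}$, with subtractive contamination;
- (b) $c_\eta\min\{1,n^{3/2}\sqrt{\ln|X|/m}\}-e^{-c_\eta n}$, with strong contamination on any domain of size $|X|\ge16n^2$;
- (c) $c\min\{1,n^{5/4}\ln d/\sqrt m\}$, with a free cost of degree at most $d$.

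In (a′) and (b), the rate $\eta\in(0,1/4]$ is arbitrary, $c_\eta>0$ depends only on $\eta$, and $n\ge n_0(\eta)$.

Theorem 2 concerns subsampling. It does not rule out a cheaper conversion of another kind.

Free costs include dense constraint satisfaction. An instance has a variable set $V$, an alphabet $[q]$, and a $[0,1]$-valued payoff on each $n$-subset of $V$. Let $\mathrm{opt}(S)$ be the maximum, over assignments, of the average payoff of the $n$-subsets of $S$.

**Corollary 3.** Let $n,q\ge2$, and let $S$ be a uniform $m$-subset of $V$. If $m\ge Cn^2(\sqrt n+\Lambda)\ln^2q/\varepsilon^2$, then $\mathbb E|\mathrm{opt}(S)-\mathrm{opt}(V)|\le\varepsilon$. Conversely, for every $m\ge n$ some instance has
$$\mathbb E\,\mathrm{opt}(S)-\mathrm{opt}(V)\ge c\min\{1,n^{5/4}\ln q/\sqrt m\}.$$

For fixed arity and alphabet, the classical bound was $\tilde O(\varepsilon^{-4})$ [AFKK, MS]. It was recently improved to $O(\varepsilon^{-2})$ by Bei and Wu [BW] and, for Max-Cut, by Bender and Krauthgamer [BK]. In that regime their bounds are better than ours by the factor $\Lambda$, but the constant in [BW] grows exponentially with $n$ and polynomially with $q$. Bernasconi et al. [BCCFM] gave a bound polynomial in $n$ and polylogarithmic in $q$. Corollary 3 determines the optimal dependence on both.

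The lower bound has a consequence already for $n=2$. The sample size $\mathrm{poly}(1/\varepsilon)\log q$, stated in [BHHS, Theorem 8.2 of the arXiv version] and quoted in [AIM], is not attainable: the correct dependence is $\log^2q$. Applications that need only $\mathrm{polylog}\,q$ are unaffected.

### The method

The method resembles an idea of Vallinayagam, Pensia and Jog [VPJ]. For testing two simple hypotheses, they control an adaptive adversary by comparing it with a least favourable distribution in the sense of Huber. This works because their statistic is a sum of clipped one-point scores, and one oblivious corruption is worst for that score.

A general test is not such a sum. However, adding one point to a data set changes $U$ by a one-point score. We therefore start from the adaptively corrupted sample and keep adding fresh points. Each is drawn from the least favourable distribution for the current score. In the limit the data are obliviously corrupted, and we show that $U$ has barely decreased. For strong contamination the least favourable distribution is described by a single clipping level, which saves one logarithm.

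Greedy extension also appears in [MS]. The estimate for one step uses variance penalization [MP], mutual-information bounds on selection bias [RZ], and their chained form [AAV].

## 2. A fresh point does almost as well as a sample point

For $y\in X^M$ and $B\subseteq[M]$, let $U_B$ be the average of $f(y_S)$ over $n$-subsets $S\subseteq B$. Let $h_B(z)$ be the average of $f(z,y_S)$ over $(n-1)$-subsets $S\subseteq B$. For $i\notin B$,

$$U_{B\cup\{i\}}-U_B=\frac{n}{|B|+1}\big(h_B(y_i)-U_B\big).\tag{1}$$

Write $U=U_{[M]}$ and $h=h_{[M]}$.

Let $\rho$ have degree at most $d$, and put $k=\lceil\ln d\rceil$. Fix an integer $1\le k_0\le k$ and nonempty sets $A(x)\subseteq N(x)$ of size at most $e^{k_0}$. Put $u=\sqrt{M/(kk_0)}$, and assume $u\ge12n^{5/4}$.

**Lemma 4.** Let $x_1,\dots,x_M$ be i.i.d. from $D$. Let $y_i\in N(x_i)$ and $\theta$ be arbitrary random variables, jointly distributed with them. Suppose $\theta$ ranges over at most $u^4$ values, and determines a price function $p:X^2\to[0,1]$ and a clipping level $b\in[-2,1]$. Suppose also that
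$$h(y_i)-U-p(x_i,y_i)\le b\quad\text{whenever }y_i\notin A(x_i).$$
Define
$$\Phi(x)=\max\Big\{b,\ \max_{z\in A(x)}[h(z)-U-p(x,z)]\Big\}.$$
Then, for $x'\sim D$ independent of everything else,

$$\mathbb E\,\Phi(x')\ \ge\ -\,\mathbb E\,\frac1M\sum_ip(x_i,y_i)\ -\ C\,\frac{\sqrt{n\sigma}+\ln^{3/2}u}{u}.$$

Here $\sigma=1$ in general, and we may take $\sigma=n^{-1/2}$ if $p\equiv0$.

**Proof.**

*Step 1: block scores have small variance.* Independently of the data, choose $I$ uniformly from $[M]$. Given $I$, choose independent blocks $B_1,B_2,\dots$ as follows: pick $K$ uniformly from $\{n,\dots,2n-1\}$, and then a uniform $K$-subset of $[M]\setminus\{I\}$. Put
$$w_t(z)=h_{B_t}(z)-U_{B_t}\in[-1,1].$$
Let $\mu(z)$ and $s(z)$ be the means of $w_t(z)$ and $w_t(z)^2$, given the data and $I$. Then

$$|\mu(z)-(h(z)-U)|\le 2n/M,\qquad \mathbb E\mu(y_I)=0,\qquad \mathbb Es(y_I)\le1/n.\tag{2}$$

The first two claims follow from $\mu=h_{[M]\setminus\{I\}}-U_{[M]\setminus\{I\}}$.

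For the third, fix the data and order $[M]$ at random. Let $U_K$ be the value of $U_B$ on the first $K$ indices. This is a reverse martingale in $[0,1]$, so $\sum_K\mathbb E(U_{K+1}-U_K)^2\le1/4$. By (1), a block of size $K\le 2n-1$ has $\mathbb Ew_t(y_I)^2\le4\mathbb E(U_{K+1}-U_K)^2$. Averaging over the $n$ values of $K$ proves the claim.

Put $v=\mu(y_I)-p(x_I,y_I)$. By (2), it suffices to bound $\mathbb Ev-\mathbb E\Phi(x')$.

*Step 2: pessimistic estimates.* Let $\gamma_l=36^{-l}$ and $T_l=k_0/\gamma_l$. Let $l_0$ be the least $l\ge0$ with $\gamma_l\le\sigma$, and let $\ell$ be the largest $l$ with $\gamma_l\ge4n/u^2$. Our assumption on $u$ gives
$$l_0\le\ell\le\ln u,\qquad 2nT_\ell\le M/2,\qquad 2n/M\le\gamma_\ell.$$
For $0\le l\le\ell$ and $j\ge0$, put $\lambda_j=3^{-j}$ and $\zeta_{lj}=8\cdot3^j(1+3j)\gamma_l$. Define

$$Y_{lj}(z)=\frac1{T_l}\sum_{t\le T_l}\big(w_t(z)-\lambda_jw_t(z)^2\big),$$
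$$\varphi_l(x)=\max\Big\{b,\ \sup_{z\in A(x),\,j\ge0}[Y_{lj}(z)-2\zeta_{lj}-p(x,z)]\Big\}\in[-2,1].$$

Condition on the data and $I$. Each summand $W$ of $Y_{lj}$ has $|W|\le2$, mean $\mu-\lambda_js$, and $\mathbb EW^2\le4s$. Applying $e^t\le1+t+t^2$ to $t=\pm\lambda_jW/8$ gives, for $\tau>0$,
$$\Pr\big(|Y_{lj}-\mu+\lambda_js|>\lambda_js/2+\tau\big)\le2e^{-T_l\lambda_j\tau/8}.$$

Let $e_l(x)$ be the least nonnegative number such that, for all $z\in A(x)$ and all $j$,

$$\mu-\tfrac32\lambda_js-3\zeta_{lj}-e_l(x)\ \le\ Y_{lj}-2\zeta_{lj}\ \le\ \mu-\tfrac12\lambda_js-\zeta_{lj}+e_l(x).\tag{3}$$

Since $T_l\lambda_j\zeta_{lj}/8\ge k_0+3j$, a union bound gives
$$\Pr(e_l(x)>\tau)\le\sum_j2e^{-3j}\exp\big(-\tau/(8\cdot3^j\gamma_l)\big).$$
As $9<e^3$, we get $\mathbb Ee_l(x)^2\lesssim\gamma_l^2$. This holds conditionally for each $x$, so it holds at both $x=x_I$ and $x=x'$.

Put $\delta_l=\varphi_l-\varphi_{l-1}$, with positive and negative parts $\delta_l^\pm\ge0$. Also put
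$$G_l=(v-\varphi_l(x_I))_+,\qquad r_l=\gamma_l+\sqrt{(l+1)\gamma_l/n}.$$
We claim that

$$\varphi_l\le\Phi+e_l+\gamma_l,\qquad \delta_l^-\le e_l+e_{l-1},\qquad \mathbb EG_l^2\lesssim r_l^2.\tag{4}$$

The first bound follows from (2) and (3).

For the second, use (3) to compare index $j$ at level $l-1$ with index $j+1$ at level $l$. The comparison works because $\frac32\lambda_{j+1}=\frac12\lambda_j$ and $3\zeta_{l,j+1}\le\zeta_{l-1,j}$.

For the third, if $y_I\notin A(x_I)$ then $v\le b+2n/M$, so $G_l\le\gamma_l$. Otherwise take $z=y_I$. Let $j\ge0$ be largest with $9^j(l+1)\gamma_l\le s(y_I)$, or let $j=0$ if there is no such index. Then $j\le2l$, and (3) gives
$$G_l\lesssim\gamma_l+\sqrt{(l+1)\gamma_l\,s(y_I)}+e_l(x_I).$$
Now apply (2).

*Step 3: the estimates reveal little about $x_I$.* Let $H=B_1\cup\dots\cup B_{T_l}$. Let $Z_l$ consist of these blocks, $\theta$, and $(x_i,y_i)_{i\in H}$. It determines the functions $\varphi_0,\dots,\varphi_l$.

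Condition on these blocks and on $(x_i)_{i\in H}$. The other $x_i$ remain i.i.d. from $D$. The index $I$ is uniform on the at least $M/2$ indices outside $H$, and is independent of the data. The rest of $Z_l$ takes at most $u^4e^{2nT_lk}$ values. By independence of the $x_i$, the sum over $i\notin H$ of its mutual informations with $x_i$ is at most its entropy. Hence the mutual information between $x_I$ and $Z_l$ is at most
$$\iota_l:=(4n/\gamma_l+8\ln u)/u^2.$$
The Donsker–Varadhan inequality and $\ln t\le t-1$ now give, for bounded $g$,

$$\mathbb Eg(x_I,Z_l)\le\iota_l+\mathbb E\big[e^{g(x',Z_l)}-1\big].\tag{5}$$

*Step 4: chaining.* For $l_0<l\le\ell$, put $\tau_l=r_l/\sqrt{\iota_l}$ and
$$\psi_l=\tau_l\ln(1+\delta_l^+/\tau_l)-\delta_l^-.$$
Then $e^{\psi_l/\tau_l}-1\le\delta_l/\tau_l+(\delta_l^-)^2/(2\tau_l^2)$. So (4) and (5) give

$$\mathbb E\psi_l(x_I)\le\mathbb E\delta_l(x')+Cr_l\sqrt{\iota_l}.\tag{6}$$

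Let $L_l=\sum_{l<j\le\ell}\delta_j^-(x_I)$. By (4), $\mathbb EL_l^2\lesssim\gamma_l^2$. The sequence $\varphi_l(x_I)-L_l$ has increments $\delta_l^+(x_I)$. Therefore $Q_l=\min\{v,\varphi_l(x_I)-L_l\}$ satisfies
$$0\le Q_l-Q_{l-1}\le\min\{\delta_l^+(x_I),\ G_{l-1}+L_{l-1}\}.$$
Using $\ln(1+t)\ge t-t^2/2$ for $t\ge0$, we obtain
$$\psi_l(x_I)\ge Q_l-Q_{l-1}-\delta_l^-(x_I)-\frac{(G_{l-1}+L_{l-1})^2}{2\tau_l}.$$
Sum this over $l$ and use (6). Since $Q_\ell=v-G_\ell$, the result is

$$\mathbb Ev\le\mathbb E\omega+\mathbb E[\varphi_\ell(x')-\varphi_{l_0}(x')]+Cr_\ell+C\sum_{l_0<l\le\ell}r_l\sqrt{\iota_l},\tag{7}$$

where $\omega=Q_{l_0}+L_{l_0}=\min\{v+L_{l_0},\varphi_{l_0}(x_I)\}$.

We have $-2\le\omega\le\varphi_{l_0}(x_I)\le1$ and $|\omega|\le|v|+L_{l_0}+G_{l_0}$. Hence $\mathbb E\omega^2\lesssim\sigma^2$. This is trivial when $\sigma=1$. When $p\equiv0$ it follows from $\mathbb Ev^2\le\mathbb Es(y_I)\le1/n$ and $r_{l_0}\le2\sigma$.

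Apply (5) to $g=\ln(1+\varphi_{l_0}/\tau)$ with $\tau=4+\sigma/\sqrt{\iota_{l_0}}$. Since $\ln(1+t)\ge t-t^2$ for $t\ge-1/2$, we get

$$\mathbb E\omega\le\mathbb E\varphi_{l_0}(x')+C\big(\sigma\sqrt{\iota_{l_0}}+\iota_{l_0}\big).\tag{8}$$

*Step 5: adding the errors.* We have $\gamma_{l_0}\asymp\sigma$, $\gamma_\ell\asymp n/u^2$ and $u\ge n^{5/4}$. Therefore
$$r_\ell+\sigma\sqrt{\iota_{l_0}}+\iota_{l_0}\lesssim\frac{\sqrt{n\sigma}+\sqrt{\ln u}}u,$$
$$\sum_{l_0<l\le\ell}r_l\sqrt{\iota_l}\lesssim\frac1u\sum_{l_0<l\le\ell}\Big(\sqrt{n\gamma_l}+\sqrt{l+1}+r_l\sqrt{\ln u}\Big)\lesssim\frac{\sqrt{n\sigma}+\ln^{3/2}u}u.$$
Finally, $\mathbb E\varphi_\ell(x')\le\mathbb E\Phi(x')+C\gamma_\ell$ by (4). Together with (7) and (8), this proves the lemma. ∎

## 3. Proof of Theorem 1

In cases (a) and (c), take $A(x)=N(x)$ and $k_0=k$. In case (b), take $d=|X|$, $A(x)=\{x\}$ and $k_0=1$. Let $\sigma=n^{-1/2}$ in case (c), and $\sigma=1$ otherwise. Write $u_M=\sqrt{M/(kk_0)}$. In all three cases the hypothesis gives

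$$u_m/n\ \ge\ C\big(\sqrt{n\sigma}+\ln^{3/2}(1/\varepsilon)\big)/\varepsilon\tag{9}$$

with $C$ as large as we wish. In particular $u_m\ge12n^{5/4}$.

**The process.** Start with $x_1,\dots,x_m$ and an optimal adaptive corruption $y_1,\dots,y_m$. Given $M\ge m$ pairs, let $U_M$ and $h_M$ be the quantities $U$ and $h$ of Section 2. Thus $\mathbb EU_m=\mathrm{Ada}_m$.

Choose a law for $(x,y)$ that maximizes $\mathbb Eh_M(y)$ subject to $x\sim D$ and $\mathbb E\rho(x,y)\le1$. This is the least favourable distribution for the score $h_M$. Draw $(x_{M+1},y_{M+1})$ from it. The $x_i$ are i.i.d. throughout.

**One step.** Fix $M$, and write $u=u_M$. By linear programming duality, the maximum just chosen equals the minimum over $\kappa\ge0$ of
$$\Gamma(\kappa)=\kappa+\mathbb E_{x\sim D}\max_{z\in N(x)}[h_M(z)-\kappa\rho(x,z)].$$
Since $\Gamma(\kappa)\ge\kappa$ and $\Gamma(0)\le1$, some minimizer lies in $[0,1]$. For a free cost we take the minimizer $0$. Let $\kappa$ be the minimizer rounded up to a multiple of $1/\lceil u\rceil$. Rounding increases $\Gamma$ by at most $1/u$.

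Put $p(x,z)=\min\{1,\kappa\rho(x,z)\}$ for $z\in N(x)$, and $p(x,z)=0$ otherwise. Replacing $\kappa\rho$ by $p$ does not change the maximum inside $\Gamma$. Indeed, a truncated term is at most $0$, while the term $z=x$ is at least $0$.

In cases (a) and (c), put $b=-2$. In case (b), let $b$ be
$$\max_zh_M(z)-U_M-\min\{1,\kappa/\eta\},$$
rounded up to a multiple of $1/\lceil u\rceil$. Then $\theta=(\kappa,b)$ satisfies the hypotheses of Lemma 4, and in every case
$$\Phi(x)\le\max_{z\in N(x)}[h_M(z)-p(x,z)]-U_M+1/u.$$
The lemma therefore gives

$$\mathbb E[U_M-h_M(y_{M+1})]\le\mathbb E\Big[\frac1M\sum_{i\le M}p(x_i,y_i)-\kappa\Big]+C\frac{\sqrt{n\sigma}+\ln^{3/2}u}u.\tag{10}$$

To bound the first term on the right, fix a grid value $\kappa'$ and put
$$S_{\kappa'}=\sum_{i\le M}\big(\min\{1,\kappa'\rho(x_i,y_i)\}-\kappa'\big).$$
The first $m$ terms have sum at most $0$, by the adaptive budget. Each later term has conditional mean at most $0$ and lies in an interval of length 1. Hoeffding's lemma gives $\mathbb Ee^{tS_{\kappa'}}\le e^{t^2M/8}$ for $t\ge0$. Hence $\mathbb E\max_{\kappa'}S_{\kappa'}\lesssim\sqrt{M\ln u}$. Since $M\ge u^2$, the first term in (10) is absorbed by the second.

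**Summing the steps.** By (1) and (10), for every $M'\ge m$,
$$\mathrm{Ada}_m-\mathbb EU_{M'}\lesssim\sum_{M\ge m}\frac nM\cdot\frac{\sqrt{n\sigma}+\ln^{3/2}u_M}{u_M}\lesssim\frac{\sqrt{n\sigma}+\ln^{3/2}(u_m/n)}{u_m/n}.$$
For the last inequality, sum over dyadic ranges of $M$ and use $\ln^{3/2}n\lesssim n^{1/4}\le\sqrt{n\sigma}$. By (9), $\mathrm{Ada}_m-\mathbb EU_{M'}\le\varepsilon$.

**The limit.** Let $P_M$ be the empirical distribution of $y_1,\dots,y_M$. Let $\bar D_M$ be the average of the conditional laws, given the past, of $y_{m+1},\dots,y_M$. It is feasible, because the feasible distributions form a convex set.

Since $X$ is finite, orthogonality of martingale differences gives $\mathbb E\|P_M-\bar D_M\|_1\to0$. Also $|U_M-\mathbb E_{P_M^n}f|\le n^2/M$. Hence $\limsup_M\mathbb EU_M\le\mathrm{Obl}$, and so $\mathrm{Ada}_m\le\mathrm{Obl}+\varepsilon$.

**The other direction.** Draw $m$ i.i.d. pairs $(x_i,y_i)$ from an optimal oblivious coupling, so that $\mathbb EU(y)=\mathrm{Obl}$. Let $\delta$ be the supremum distance between the empirical and true tail functions of the cost $\rho(x_i,y_i)$. The Dvoretzky–Kiefer–Wolfowitz inequality gives $\mathbb E\delta\lesssim m^{-1/2}$.

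Undo the $\lceil\delta m\rceil$ most expensive changes. The empirical tail is now everywhere at most the true tail, so the average cost is at most 1. This alters $U$ by at most $n(\delta+1/m)$. Hence $\mathrm{Obl}-\mathrm{Ada}_m\le Cn/\sqrt m\le\varepsilon$. ∎

## 4. Proof of Theorem 2

Auxiliary notation from Sections 2 and 3 is no longer in force. In parts (a′) and (b), constants may depend on $\eta$.

### 4.1 Two lemmas

Let $\Omega$ be a finite probability space. Let $\mathcal G$ be a family of $2^s$ functions $\Omega\to\{\pm1\}$, where $s\ge1$, any two of which disagree with probability at least $1/4$.

A *question* is a triple $(j,\omega,b)$ with independent entries. The *group* $j$ is uniform in $[J]$, and $\omega$ is drawn from $\Omega$. The sign $b$ equals $+1$ or $-1$ with probability $w/2$ each, and is $0$ otherwise. The question is *bad* for $(g_1,\dots,g_J)\in\mathcal G^J$ if $b\,g_j(\omega)=-1$. For a fixed tuple this has probability $w/2$.

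Given $m$ independent questions, write the smallest bad fraction over all tuples as $w/2-\Delta$.

**Lemma 5.** If $w\ge w_0>0$, then $\operatorname{Var}\Delta\le1/m$ and $\mathbb E\Delta\ge c_0\min\{1,\sqrt{Js/m}\}$. Here $c_0\in(0,1/2]$ depends only on $w_0$.

*Proof.* The variance bound is the Efron–Stein inequality. Averaging over the omission of one question shows that $\mathbb E\Delta$ is nonincreasing in $m$. So we may assume $m\ge CJs/w_0$.

We use Sudakov minoration for Bernoulli processes [T, Chapter 6]. It states that if $N$ vectors $z\in[-1,1]^t$ have pairwise Euclidean distances at least $\alpha$, and the $b_i$ are independent uniform signs, then
$$\mathbb E\max_z\sum_ib_iz_i\gtrsim\min\{\alpha\sqrt{\ln N},\ \alpha^2\}.$$

Fix a group, and let $t$ count its questions with $b\ne0$. With probability at least $1/2$ we have $t\ge wm/(2J)\ge128s$. Given such a $t$, Hoeffding's inequality and a union bound show that, with probability at least $1/2$, every two members of $\mathcal G$ disagree on at least $t/8$ of these questions.

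On that event, the expectation over the signs of $\max_g\sum_ib_ig(\omega_i)$ is $\gtrsim\sqrt{ts}$. It is nonnegative in any case. The least number of bad questions in the group is $(t-\max_g\sum_ib_ig(\omega_i))/2$. Summing over groups proves the lemma. ∎

**Lemma 6.** Let $y_1,\dots,y_n$ be i.i.d., and let "conflict" be a symmetric relation. Suppose every fixed point conflicts with $y_1$ with probability at most $1/n$. If $y_1$ and $y_2$ conflict with probability $p$, then some pair conflicts with probability $\gtrsim\min\{1,n^2p\}$.

*Proof.* The number $Z$ of conflicting pairs has $\mathbb EZ=\binom n2p$ and $\mathbb EZ^2\le(\mathbb EZ)^2+3\mathbb EZ$. Apply the second moment method. ∎

### 4.2 A matrix game

The next construction ties answers of $r$ bits to a hidden object of $r^2$ bits, in the spirit of the free games of [AIM]. This is the source of the factor $\log^2d$.

Let $r=\lfloor\log_2d\rfloor$, $w=1$ and $J\ge n$. Let $\omega=(t,\xi,\zeta)$ be uniform, with $t\in\{0,1\}$ and $\xi,\zeta\in\mathbb F_2^r\setminus\{0\}$. For $P\in\mathbb F_2^{r\times r}$, write $P^{(0)}=P$ and $P^{(1)}=P^{\mathsf T}$, and put
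$$g_P(\omega)=(-1)^{\zeta\cdot P^{(t)}\xi}.$$
Two such functions disagree with probability at least $1/4$, so Lemma 5 applies with $s=r^2$.

A point of $X$ is a question together with an *answer* $a\in\mathbb F_2^r$. Its *reward* is $R=b(-1)^{\zeta\cdot a}$. A clean point is a random question with a prescribed answer of reward $+1$. The adversary may change only the answer of a clean point, so the degree is $2^r\le d$.

Two points *conflict* if they have the same group, different values of $t$, and $a\cdot\xi'\ne a'\cdot\xi$. Since $J\ge n$, Lemma 6 applies to every oblivious corruption.

Given matrices $P_1,\dots,P_J$, the *honest* answers are $a=P_j^{(t)}\xi$. They never conflict, and their reward is $-1$ exactly on the bad questions.

We claim that every oblivious corruption with conflict probability $p$ satisfies

$$\mathbb ER\le16Jp.\tag{11}$$

Fix $j$ and $t$. Let $p_j$ be the conflict probability of two independent points of group $j$ with opposite values of $t$. Draw $\xi$, and then two conditionally independent triples $(\zeta_1,b_1,a_1)$ and $(\zeta_2,b_2,a_2)$. The sign $b_1$ is independent of $(\zeta_1,a_2)$, so $\mathbb E\,b_1(-1)^{\zeta_1\cdot a_2}=0$. Hence
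$$\mathbb E[R\mid j,t]\le2\Pr(a_1\ne a_2).$$
Now draw an independent point of group $j$ with the opposite value of $t$. If $a_1\ne a_2$, then $a_1\cdot\xi'\ne a_2\cdot\xi'$ with probability at least $1/2$. In that case the new point conflicts with one of the first two. Thus $\Pr(a_1\ne a_2)\le4p_j$. Since $p=\sum_jp_j/(2J^2)$, this proves (11).

### 4.3 Part (c)

Let all changes of answer cost $0$, and take $J=\lceil n^{3/2}\rceil$. Let $n'$ be the largest odd integer at most $n$. Let $\mathrm{Maj}$ indicate that the first $n'$ rewards have positive sum. For a small absolute constant $\nu>0$, use the symmetrization of
$$f=\tfrac12\mathbf 1[\text{no conflict}]+\tfrac\nu2\,\mathrm{Maj}.$$

For i.i.d. rewards of mean $z$, write $\mathbb E\,\mathrm{Maj}=\frac12+\chi(z)$. Then $\chi(0)=0$, and $\chi'(z)=K(1-z^2)^{(n'-1)/2}$ with $K\asymp\sqrt n$.

By (11) and Lemma 6, every oblivious corruption has
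$$\chi(\mathbb ER)\le\min\{\tfrac12,16KJp\}\lesssim\min\{1,n^2p\}\lesssim\Pr(\text{some conflict}).$$
So $\mathrm{Obl}\le\frac12+\frac\nu4$ if $\nu$ is small enough.

The adaptive adversary answers honestly, using the matrices that are best for its sample. Its average reward is $2\Delta$. Comparing sampling with and without replacement gives
$$\mathrm{Ada}_m\ge\tfrac12+\tfrac\nu4+\tfrac\nu2\big(\mathbb E\chi(2\Delta)-n^2/m\big).$$

Put $\beta_0=r\sqrt{J/m}$. Hoeffding's inequality and a union bound over the $2^{Jr^2}$ tuples give $\mathbb E|\Delta|^3\lesssim\beta_0^3$. Also $|\chi(z)-Kz|\le Kn|z|^3$. If $m\ge C_1n^{5/2}r^2$ with $C_1$ a large constant, Lemma 5 therefore gives
$$\mathbb E\chi(2\Delta)-n^2/m\ \ge\ K(c\beta_0-Cn\beta_0^3)-n^2/m\ \gtrsim\ n^{5/4}r/\sqrt m.$$
For free costs, $\mathrm{Ada}_m$ is nonincreasing in $m$, again by averaging over the omission of one point. This covers smaller $m$ and proves (c).

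### 4.4 Parts (a), (a′) and (b)

In each of these constructions, $Js\gtrsim n$ and the budget is slightly too small to pay for all the bad questions of a fixed tuple. Precisely, we set
$$\beta=\tfrac12c_0\min\{1,\sqrt{Js/m}\},\qquad \eta=w/2-\beta.$$
In (a) we take $w=w_0=1$, and this defines $\eta$. In (a′) and (b), $\eta$ is given, and we take $w_0=2\eta$ and $w=2(\eta+\beta)\le1$.

The adaptive adversary chooses the best tuple for its sample, and pays for up to $\lfloor\eta m\rfloor$ bad questions. No bad question is left unpaid if $\Delta\ge\beta$. Otherwise at most $m(\beta-\Delta)+1$ are left.

Lemma 5 gives $\mathbb E\Delta\ge2\beta$ and $\operatorname{Var}\Delta\le1/m$. Hence
$$\Pr(\Delta<\beta)\le\frac1{m\beta^2},\qquad \mathbb E(\beta-\Delta)_+\le\frac1{4m\beta}.$$
Since $m\beta^2\gtrsim n$, it follows that

$$\Pr(\text{the subsample contains an unpaid bad question})\lesssim\frac{\min\{1,n\beta\}}n.\tag{12}$$

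In each construction we show that $1-\mathrm{Obl}\gtrsim\min\{1,n\beta\}$. We also show that $1-\mathrm{Ada}_m$ is bounded by (12), plus $e^{-c_\eta n}$ in part (b). For large $n$, substituting the value of $\beta$ then gives the stated bounds.

**Part (a).** Use the matrix game with $J=n$. An answer of reward $+1$ costs $0$, and an answer of reward $-1$ costs $1/\eta$. Let $f$ indicate that there is no conflict.

A feasible distribution has $\mathbb ER\ge1-2\eta=2\beta$. So $p\ge\beta/(8n)$ by (11), and Lemma 6 gives $1-\mathrm{Obl}\gtrsim\min\{1,n\beta\}$.

The adaptive adversary answers honestly, except that it leaves unpaid bad questions clean. So (12) bounds $1-\mathrm{Ada}_m$. Here $Js=nr^2$, which proves (a) for large $n$. For bounded $n$, (a) follows from (c).

**Part (a′).** Let $J=n$, let $\Omega$ be a single point, and let $\mathcal G$ consist of the two constant functions. The clean points are the questions $(j,b)$. The points $(j,+1)$ and $(j,-1)$ conflict, and $f$ indicates that there is no conflict.

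An oblivious adversary leaves masses $q_j^\pm\le\alpha:=w/(2n)$ on the points $(j,\pm1)$, with total at least $w-\eta$. Since $q_j^+q_j^-\ge\alpha(q_j^++q_j^--\alpha)$, we have
$$p=2\sum_jq_j^+q_j^-\ge2\alpha(w/2-\eta)=w\beta/n.$$
Lemma 6 gives $1-\mathrm{Obl}\gtrsim\min\{1,n\beta\}$.

The adaptive adversary deletes bad questions, so (12) bounds $1-\mathrm{Ada}_m$. Here $Js=n$.

**Part (b).** Let $r$ be the largest integer with $4^{r+1}\le|X|$. Then $2^r>n$ and $r\asymp\ln|X|$. Identify the field $F$ of order $2^r$ with $\mathbb F_2^r$. Put $J=1$, $\Omega=F^2$ and $L=\lceil\eta n/20\rceil$. For each polynomial $P$ over $F$ of degree less than $L$, let
$$g_P(\xi,\zeta)=(-1)^{\zeta\cdot P(\xi)}.$$
Distinct polynomials agree on at most half of $F$. So Lemma 5 applies with $s=Lr\asymp n\ln|X|$.

The domain has room for the $3\cdot4^r$ questions, which are the clean points, and for $4^r$ further points. We call these *tags* and index them by $F^2$.

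The test looks among its first $\lfloor n/2\rfloor$ points for $L$ tags with distinct first coordinates, and rejects if there are too few. Otherwise it interpolates a polynomial $P$ through the first $L$ such tags. It accepts if none of the last $\lceil n/2\rceil$ points is a question that is bad for $P$.

Under any feasible distribution, the bad set of every $P$ has mass at least $w/2-\eta=\beta$. Hence $\mathrm{Obl}\le(1-\beta)^{n/2}$.

The adaptive adversary chooses its best $P$. It replaces exactly $\lfloor\eta m\rfloor$ points, bad ones first, by tags $(\xi,P(\xi))$ with independent uniform $\xi$. For large $n$, the first half of the subsample contains at least $\eta n/4$ tags, except with probability exponentially small in $n$. Until $L$ distinct first coordinates have appeared, each tag supplies a new one with probability at least $1/2$. So the test recovers $P$ except with probability $e^{-c_\eta n}$, and (12) bounds the remaining chance of rejection. ∎

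## 5. Proof of Corollary 3

**Upper bound.** Let $X=V\times[q]$, and let $D$ be uniform on $V\times\{1\}$. Allow free changes of the second coordinate, and no other changes. Let $f$ be the payoff when its $n$ variables are distinct, and $0$ otherwise.

An oblivious corruption gives each variable a distribution over labels. Drawing one label for each variable independently shows that $\mathrm{Obl}\le\mathrm{opt}(V)$.

Let $S'$ be the set of variables that appear in $m$ independent draws. Put $\mathrm{opt}(S')=1$ if $|S'|<n$. The adaptive adversary can use an optimal assignment for $S'$. Given $S'$, a subsample with distinct variables is a uniform $n$-subset of $S'$. Hence
$$\mathrm{Ada}_m\ge\mathbb E\,\mathrm{opt}(S')-n^2/|V|.$$
The expected optimum of a uniform $j$-subset is nonincreasing in $j$, and $|S'|\le m\le|V|$. Therefore
$$0\le\mathbb E\,\mathrm{opt}(S)-\mathrm{opt}(V)\le\mathrm{Ada}_m-\mathrm{Obl}+n^2/m.$$
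Exchanging one variable changes $\mathrm{opt}(S)$ by at most $n/m$. The Doob martingale of the draws then shows that its standard deviation is $O(n/\sqrt m)$. Now apply Theorem 1(c) with $\varepsilon/2$.

**Lower bound.** Take the instance of Section 4.3 with $d=q$. Make $L$ copies of every question, and let these be the variables. The labels are the answers, duplicated if necessary to obtain $q$ labels. The payoff is the symmetrized test.

Every assignment defines an oblivious corruption, so $\limsup_{L\to\infty}\mathrm{opt}(V)\le\mathrm{Obl}$. The questions of a random $m$-subset become i.i.d. as $L\to\infty$, so $\mathbb E\,\mathrm{opt}(S)\to\mathrm{Ada}_m$. The claim follows from Theorem 2(c). ∎
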